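\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
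\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Reconstruction of log-correlated fields from multiplicative chaos\\ in every phase, and the limit of the error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Let $G$ be a log-correlated Gaussian field in dimension $d\geq1$ and $\nu_{\gamma,G}$ its multiplicative chaos. Vihko showed that for real $0<\gamma\leq\sqrt{2d}$ the field is a limit in probability of recentred logarithms of the mollified chaos. We extend this to every complex $\gamma$ off the imaginary axis, which is the largest range in which a local reconstruction is possible. The counter term is explicit, and the convergence holds in every negative H\"older space, almost surely along polynomially decaying scales. We also identify the limit of the error. It is a white noise of size $\eps^{d/2}$ for $d\leq3$, a white noise of size $\eps^2\sqrt{\log(1/\eps)}$ for $d=4$, and $\eps^2$ times a quadratic expression in the derivatives of the field for $d\geq5$.

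\tableofcontents

\section{Introduction and main results}

A log-correlated Gaussian field on a domain $D\subset\R^d$ is a centred Gaussian random distribution $G$ with covariance kernel
\[
C_G(x,y)=\log(|x-y|^{-1})+g_G(x,y),\qquad g_G\in C(D\times D).
\]
Its multiplicative chaos $\nu_{\gamma,G}$, introduced by Kahane \cite{Ka85}, is a renormalized version of $e^{\gamma G}$. This paper concerns the inverse operation, that of taking the logarithm of the chaos.

Berestycki, Sheffield and Sun \cite{BSS} recovered the planar free field from the logarithms of the masses that its subcritical chaos gives to small balls. They also treated a class of fractal reference measures. Vihko \cite[Theorem A]{Vi24} proved that the same procedure works in every dimension and for $0<\gamma\leq\gamma_c:=\sqrt{2d}$, when $g_G\in H^{d+\delta}_{loc}(D\times D)$. His theorem gives convergence in probability against a fixed test function, with no rate. For subcritical imaginary $\gamma$ and $d\geq2$, Aru and Junnila \cite{AJ21} recovered $\nabla G$ by a different method, and observed that $G$ itself cannot be recovered locally.

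These results cover two segments in the complex $\gamma$-plane. We treat the whole complement of the imaginary axis. Two features of the real case are lost there. The chaos need not be positive, so its local averages may nearly vanish through cancellation, and they cannot be bounded through the maximum and minimum of a smooth factor. Moreover, for large $|\gamma|$ the chaos contains randomness that does not come from $G$.

We first define the chaos. For a function $f$ put $f_{\eps,x}(y)=\eps^{-d}f((y-x)/\eps)$. Let $B=B_1(0)$, fix an even probability density $\theta\in C_c^\infty(B)$, and put $G_{(\delta)}(x)=\ip{G}{\theta_{\delta,x}}$. Write $\gamma=\alpha+i\beta$ and
\[
\Pcal=\{|\gamma|<\sqrt d\}\cup\{|\alpha|>\sqrt{d/2},\ |\alpha|+|\beta|\leq\gamma_c\}.
\]
This is the subcritical phase together with the straight parts of its boundary and the points $\pm\gamma_c$.

\begin{definition}[The chaos in all phases]\label{def:chaos}
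For $\gamma\in\Pcal$ and $f\in C_c(D)$, let
\begin{equation}\label{eq:chaos}
\nu_{\gamma,G}(f)=\lim_{\delta\to0}c_\delta\int f(x)\,e^{\gamma G_{(\delta)}(x)-\frac{\gamma^2}{2}\Var G_{(\delta)}(x)}\dd x\qquad\text{in probability},
\end{equation}
where $c_\delta=\sqrt{\log(1/\delta)}$ if $\gamma=\pm\gamma_c$ and $c_\delta=1$ otherwise.

For $\gamma\notin\Pcal$, let $a=\min(2,\gamma_c/|\alpha|)$ and let $M$ be the real chaos $\nu_{a\alpha,G}$. Conditionally on $G$, let $\nu=\nu_{\gamma,G}$ be the independently scattered $a$-stable random measure with control measure $M$, which is positive if $\beta=0$ and isotropic if $\beta\neq0$. That is,
\[
\E[e^{-\nu(f)}\mid G]=e^{-M(f^a)}\quad(\beta=0,\ f\geq0),\qquad
\E[e^{i\Re\nu(f)}\mid G]=e^{-M(|f|^a)}\quad(\beta\neq0).
\]
\end{definition}

The existence of the limit \eqref{eq:chaos} is discussed in Section \ref{sec:prelim}. Outside $\Pcal$, the object just defined is, up to a deterministic continuous weight, the known limit in law of the rescaled approximations for supercritical real $\gamma$ \cite{MRV16,BH25} and for $|\alpha|\leq\sqrt{d/2}$ \cite{La22b,La23}. In the remaining glassy phase it is the expected form of the limit (see \cite{La23}, and \cite{MRV15} for branching Brownian motion). We neither use nor prove any convergence outside $\Pcal$.

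\subsection{Main results}

Define two exponents by
\[
\kappa=\lambda=\frac{\gamma^2}{2}\quad(\gamma\in\Pcal),\qquad\qquad
\kappa=\frac{a\alpha^2}{2},\quad\lambda=\kappa+\frac da-d\quad(\gamma\notin\Pcal).
\]
We write $\Ccal^{-s}=B^{-s}_{\infty,\infty}$ for the negative H\"older spaces.

\begin{maintheorem}\label{thm:A}
Let $d\geq1$ and $g_G\in C(D\times D)\cap H^d_{loc}(D\times D)$. Let $\gamma\in\C$ with $\alpha=\Re\gamma\neq0$, and let $\eta\in C_c(B)$ be any non-zero complex function. There is a constant $c_{\gamma,\eta}$, not depending on $G$, such that
\[
R_\eps(x):=\frac1\alpha\Big(\log|\nu_{\gamma,G}(\eta_{\eps,x})|-\Re\lambda\,\log\eps+\Re\kappa\; g_G(x,x)\Big)-c_{\gamma,\eta}
\]
converges to $G$ in $\Ccal^{-s}_{loc}(D)$ as $\eps\to0$, for every $s>0$. The convergence holds in probability, and almost surely along any sequence with $\sum_n\eps_n^N<\infty$ for some $N$. If $\gamma$ is real and $\eta\geq0$ is H\"older continuous, it holds almost surely as $\eps\to0$ through all real values.
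\end{maintheorem}

The condition $\Re\gamma\neq0$ is necessary by Proposition \ref{prop:imag}. The proof also allows the chaos to be multiplied by a deterministic, continuous, non-vanishing weight $v$, provided $\alpha^{-1}\log|v(x)|$ is subtracted from $R_\eps(x)$.

To describe the error we move the diagonal of $g_G$ inside the average. Put $\bar g(y)=g_G(y,y)$ and
\[
R^*_\eps(x):=\frac1\alpha\Big(\log|\nu_{\gamma,G}(e^{\kappa\bar g}\eta_{\eps,x})|-\Re\lambda\,\log\eps\Big)-c_{\gamma,\eta}.
\]
If $\bar g$ is constant, for instance if $G$ is stationary, then $R^*_\eps=R_\eps$.

\begin{maintheorem}\label{thm:B}
In the setting of Theorem \ref{thm:A}, assume that $\eta$ is even. For real $\psi\in C_c^\infty(D)$ put $E_\eps(\psi)=\ip{R^*_\eps-G}{\psi}$. There are constants $\sigma,c'$ and real symmetric matrices $\Theta,Q$, not depending on $G$ or $\psi$, such that the following holds as $\eps\to0$.
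\begin{enumerate}
\item[(i)] If $d\leq3$, then $\eps^{-d/2}E_\eps(\psi)\to\mathcal N(0,\sigma^2\|\psi\|_{L^2}^2)$ in law, and $\sigma>0$.
\item[(ii)] If $d=4$, then $(\eps^4\log(1/\eps))^{-1/2}E_\eps(\psi)\to\mathcal N(0,\sigma^2\|\psi\|_{L^2}^2)$ in law, and $\sigma^2=8\int_{\mathbb S^3}(\omega\cdot Q\omega)^2\dd\omega$.
\item[(iii)] If $d\geq5$, then $\eps^{-2}E_\eps(\psi)\to\ip{\tr(\Theta\nabla^2G)+{:}\nabla G\cdot Q\nabla G{:}+c'}{\psi}$ in probability.
\end{enumerate}
If $\gamma$ is real and $\eta\geq0$, then $\gamma Q$ is positive definite, so the rates in (ii) and (iii) are also exact.
\end{maintheorem}

In (iii), ${:}\nabla G\cdot Q\nabla G{:}$ is the limit of $\nabla G_{(\delta)}\cdot Q\nabla G_{(\delta)}-\E[\nabla S_{(\delta)}\cdot Q\nabla S_{(\delta)}]$, where $S$ is the reference field of Section \ref{sec:star}. The change of behaviour at $d=4$ is the familiar transition between central and non-central limit theorems for functionals of Gaussian fields \cite{BM83,DM79}.

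When the chaos is positive, or is directed by a positive chaos, the reconstruction needs no Sobolev regularity.

\begin{maintheorem}\label{thm:C}
Let $g_G$ be merely continuous. Let $\alpha\neq0$, with $\gamma$ real or outside $\Pcal$. If Definition \ref{def:chaos} involves the critical chaos, assume that the limit \eqref{eq:chaos} defining it exists. Let $0\leq\eta\in C_c(B)$ be non-zero. Then for every $\psi\in C_c^\infty(D)$,
\[
\frac1\alpha\int\psi(x)\Big(\log|\nu_{\gamma,G}(\eta_{\eps,x})|-\E\log|\nu_{\gamma,G}(\eta_{\eps,x})|\Big)\dd x\longrightarrow\ip{G}{\psi}\qquad\text{in }L^2(\P).
\]
\end{maintheorem}

Two points remain open. We do not remove the assumption $g_G\in H^d_{loc}$ for non-real $\gamma\in\Pcal$. Also, unless $\gamma$ is real and $\eta\geq0$, we do not decide when $Q\neq0$.

\subsection*{Structure of the paper and notation}

Like \cite{Vi24}, we start from a $\star$-scale invariant field and factor its chaos into coarse and fine scales. The two main new steps are a small ball estimate valid in all phases (Section \ref{sec:small}) and a Cameron--Martin expansion in the coarse field, which replaces positivity (Section \ref{sec:coarse}). We pass to general fields by absolute continuity. Section \ref{sec:prelim} collects the tools, Section \ref{sec:proofs} proves the theorems, and Section \ref{sec:appl} gives some consequences.

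We write $\|\cdot\|_p$ for the norm of $L^p(\P)$. Constants $c,C>0$ may change from line to line. The processes indexed by test functions or by points below are continuous in probability, and we take jointly measurable versions. In particular they can be evaluated at independent random test functions.

\section{Preliminaries}\label{sec:prelim}

\subsection{A smooth $\star$-scale invariant field}\label{sec:star}

Fix $k=k_1*k_1$, where $k_1\in C_c^\infty(B_{1/2}(0))$ is radial and non-negative, and $k(0)=1$. Let $(S_r)_{0<r\leq1}$ be the smooth centred Gaussian fields on $\R^d$ with
\[
\E[S_r(x)S_{r'}(y)]=\int_1^{1/(r\vee r')}k(s(x-y))\frac{\dd s}{s}.
\]
Put $S=\lim_{r\to0}S_r$, $S^r=S-S_r$ and $\Fcal_r=\sigma(S_{r'}:r'\geq r)$. The field $S^r$ is independent of $\Fcal_r$, and $S^r(x+r\,\cdot)$ has the law of $S$. The covariance of $S$ is $C_S(x-y)$, where
\[
C_S(z)=\log(|z|^{-1})+g_S(z),\qquad g_S(z)=g_S(0)+\int_0^1(1-k(sz))\frac{\dd s}s .
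\]
Thus $g_S$ is smooth. Since $\hat k\geq0$ is a Schwartz function with $\hat k(0)>0$,
\[
\widehat{C_S}(\xi)=\int_1^\infty s^{-d-1}\hat k(\xi/s)\dd s\asymp(1+|\xi|)^{-d}.
\]
The Cameron--Martin space $\Hcal$ of $S$ is therefore $H^{d/2}(\R^d)$, with an equivalent norm. For $h\in\Hcal$, the law of $S+h$ has density $\Ecal(h)=\exp(I(h)-\frac12\|h\|_\Hcal^2)$ with respect to that of $S$. Here $I(h)$ is linear in $h$, centred Gaussian, and of variance $\|h\|_\Hcal^2$.

By scaling in Fourier space, a suitable multiple $\|\cdot\|_*$ of the $H^d(\R^d)$ norm satisfies
\begin{equation}\label{eq:norm}
\|Y((\cdot-x)/t)\|_\Hcal\leq\|Y\|_*\quad(0<t\leq1),\qquad\|Y\|_\infty\leq\|Y\|_*.
\end{equation}
Fix an even $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $B$. For $0<\eps\leq r\leq1$ define
\[
Y_{r,\eps,x}(u)=\chi(u)\big(S_r(x+\eps u)-S_r(x)\big).
\]

\begin{lemma}\label{lem:Y}
Let $t=\eps/r$, and write $Y=Y_{r,\eps,x}=Y^{(1)}+Y^{(2)}+Y^{(3)}$, where
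\[
Y^{(1)}(u)=\eps\chi(u)\,u\cdot\nabla S_r(x),\qquad Y^{(2)}(u)=\tfrac12\eps^2\chi(u)\,u\cdot\nabla^2S_r(x)u .
\]
Then $\E\|Y^{(n)}\|_*^p\leq C_pt^{np}$ for $n=1,2,3$ and $p\geq1$, and $\E e^{c\|Y\|_*^2}\leq C$. The same bounds hold with $S_r-S_{r'}$, $r'\geq r$, in place of $S_r$.
\end{lemma}

\begin{proof}
A derivative of order $n\geq1$ of $u\mapsto S_r(x+\eps u)$ has variance at most $C\eps^{2n}\int_1^{1/r}s^{2n-1}\dd s\leq Ct^{2n}$. The same is true for $S_r-S_{r'}$. Taylor's formula gives the case $p=2$. The rest follows from Fernique's theorem.
\end{proof}

\subsection{The chaos of the $\star$-scale invariant field}

We use the following known results for $G=S$. For $\gamma\in\Pcal\setminus\{\pm\gamma_c\}$ and $f\in C_c(\R^d)$, the limit \eqref{eq:chaos} exists in $L^1(\P)$. This is \cite[Theorem 2.2]{La22a} in the interior of $\Pcal$ and \cite[Theorem 2.1]{La23} on the boundary. For $\gamma=\pm\gamma_c$ the limit exists in probability and is a non-zero Radon measure, whose mass on a ball has finite moments of every order in $(0,1)$ \cite[Theorem 5 and Corollary 6]{DRSV}, \cite{JS17}.

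In both cases, \eqref{eq:chaos} remains true if $f$ is replaced on the right by functions $f_\delta\to f$ that converge uniformly and have a common compact support. This follows from the uniform boundedness principle in the first case and from positivity in the second.

\begin{proposition}\label{prop:props}
Let $\gamma\in\C$ and $\nu=\nu_{\gamma,S}$.
\begin{enumerate}
\item[(P1)] $\nu$ is not identically zero, and for some $p_0\in(0,1]$ we have $\E|\nu(f)|^{p_0}\leq C\|f\|_\infty^{p_0}$ for all $f\in C_c(B)$.
\item[(P2)] The law of $(S,\nu)$ is invariant under translations and under $x\mapsto-x$. The restrictions of $(S,\nu)$ to two open sets at distance greater than $1$ are independent.
\item[(P3)] For real $h\in C_c^\infty(\R^d)$, the law of $(S+h,e^{\gamma h}\nu)$ is the law of $(S,\nu)$ under $\Ecal(h)\dd\P$.
\item[(P4)] There are processes $\nu^r$, $0<r\leq1$, with $\nu^1=\nu$, such that $(S^r,\nu^r)$ is independent of $\Fcal_r$, the pair $(\phi\mapsto\ip{S^r}{\phi_{r,x}},\,f\mapsto\nu^r(f_{r,x}))$ has the law of $(S,\nu)$, and
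\[
\nu^{r'}(f)=(r/r')^\lambda\,\nu^r\big(e^{\gamma(S_r-S_{r'})}f\big)\qquad\text{a.s., for }r\leq r'.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma\in\Pcal$. Property (P1) follows from the quoted results, with $p_0=1$ by uniform boundedness or with $p_0=1/2$ at $\pm\gamma_c$. Properties (P2) and (P3) pass from $S$ to the limit \eqref{eq:chaos}. For (P4), define $\nu^r$ by \eqref{eq:chaos} for the field $S^r$. The scaling follows from that of $S^r$, as $c_{\delta/r}/c_\delta\to1$. For the last identity, condition on $S_r-S_{r'}$. Its mollification converges locally uniformly, and the variance of the mollification tends to $\log(r'/r)$.

Let $\gamma\notin\Pcal$. We sample $\nu$ conditionally on the whole family $(S_r)$, and use the first case for $M$. The conditional moment of order $a/2$ of $|\nu(f)|$ is at most $CM(|f|^a)^{1/2}$, which gives (P1). Property (P2) holds because $\nu$ is independently scattered. Property (P3) holds because $e^{\gamma h}\nu$ is stable with control measure $e^{a\alpha h}M$.

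Finally put $\nu^r(f)=r^{-\lambda}\nu(e^{-\gamma S_r}f)$, so that the identity in (P4) holds. Conditionally on the fields, $\nu^r$ is stable with control measure
\[
r^{-a\lambda}e^{-a\alpha S_r}M=r^{-a\lambda+a^2\alpha^2/2}M^r=r^{d(a-1)}M^r .
\]
This depends only on $S^r$, which gives the independence. The scaling follows from $r^{d(a-1)}|f_{r,x}|^a=(|f|^a)_{r,x}$.
\end{proof}

Property (P3) is the distributional form of the identity that Shamov \cite{Sh16} uses to define real chaos.

\subsection{Local equivalence of log-correlated fields}

In this subsection $g_G\in C\cap H^d_{loc}$. Call an open set $U\Subset D$ \emph{good} if the laws of $G|_U$ and $S|_U$ are mutually absolutely continuous. The next lemma uses the operator point of view of the decomposition theorems in \cite{JSW19,AJJ22}.

\begin{lemma}\label{lem:equiv}
Every point of $D$ has a good neighbourhood. For every open $D'\Subset D$ there is a finite set $\Sigma\subset D$ such that all open subsets of $D'$ at positive distance from $\Sigma$ are good.
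\end{lemma}

\begin{proof}
Equip $H^{-d/2}(\R^d)$ with the inner product given by the covariance of $S$, and let $\Vcal_U$ be the closure of $C_c^\infty(U)$. On $D'\times D'$ the kernel $C_G-C_S$ agrees with an element of $H^d(\R^{2d})$. This space embeds in the Hilbert tensor product $H^{d/2}\otimes H^{d/2}$. Hence the covariance of $G$ on $\Vcal_{D'}$ is given by an operator $\mathrm{Id}+T\geq0$ with $T$ Hilbert--Schmidt. Its null space $\mathcal K$ is finite dimensional.

Let $U\subset D'$ satisfy $\Vcal_U\cap\mathcal K=\{0\}$. By positivity, the compression of $\mathrm{Id}+T$ to $\Vcal_U$ is injective. It is then invertible by the Fredholm alternative, and $U$ is good by the Feldman--H\'ajek theorem \cite{Bo98}.

No non-zero element of $H^{-d/2}$ is supported at a point. So for $x\in D'$ the finite dimensional spaces $\Vcal_{B_\rho(x)}\cap\mathcal K$ decrease to $\{0\}$ as $\rho\to0$, and they vanish for small $\rho$. This proves the first claim.

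For the second, choose a point in the support of a non-zero element of $\mathcal K$, and pass to the proper subspace of elements whose support avoids that point. After finitely many repetitions we have a set $\Sigma$ that meets the support of every non-zero element of $\mathcal K$.
\end{proof}

\begin{corollary}\label{cor:transfer}
The chaos $\nu_{\gamma,G}$ exists for every $\gamma\in\C$. Put $w_G(x)=\exp(-\kappa(g_G(x,x)-g_S(0)))$. If $U$ is good, there is a density $Z>0$, measurable with respect to $S$, such that $(G,\nu_{\gamma,G})|_U$ has the law of $(S,w_G\,\nu_{\gamma,S})|_U$ under $Z\dd\P$.
\end{corollary}

\begin{proof}
Let $Z$ be the density of $G|_U$ with respect to $S|_U$. We have $\Var G_{(\delta)}(x)-\Var S_{(\delta)}(x)\to g_G(x,x)-g_S(0)$ locally uniformly. For $\gamma\in\Pcal$ and $f\in C_c(U)$, the approximation \eqref{eq:chaos} for $G$ is therefore the approximation for $S$, with test functions tending uniformly to $w_Gf$, evaluated at the field $G$. Convergence in probability survives an absolutely continuous change of measure. This gives the claim on $U$, and a partition of unity gives existence on $D$. For $\gamma\notin\Pcal$, the first case shows that the control measure is multiplied by $w_G^a$, so the stable measure is multiplied by $w_G$.
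\end{proof}

\subsection{A decoupling inequality}

Let $0<\eps<1$. Call a jointly measurable real process $V$ \emph{$\eps$-local} if $V(x)$ is a function of the restrictions to $B_\eps(x)$ of $(S^\eps,\nu^\eps)$ and $(S_r)_{r\geq\eps}$. By (P4), the restrictions of $S^r$ and $\nu^r$ to $B_\eps(x)$ are such functions for all $r\geq\eps$. Put $J=\lceil\log(1/\eps)\rceil$ and $r_j=\min(e^j\eps,1)$.

\begin{lemma}\label{lem:dec}
Let $V$ be $\eps$-local and $p\geq2$. Suppose that for $x\in\supp\psi$ we have $\|V(x)\|_p\leq v_0$, and $\|\E[V(x)\mid\Fcal_{r_j}]-\E V(x)\|_p\leq v_j$ for $1\leq j<J$. Then
\[
\|\ip{V-\E V}{\psi}\|_p^2\leq C_p\|\psi\|_{L^2}^2\sum_{j=0}^{J-1}r_j^dv_j^2 .
\]
\end{lemma}

\begin{proof}
The layers $L_0=(S^\eps,\nu^\eps)$ and $L_j=(S_r-S_{r_j})_{r_{j-1}\leq r\leq r_j}$, $1\leq j\leq J$, are independent, and $L_j$ has range of dependence $r_j$. Write $V-\E V=\sum_{j=0}^J\Delta_j$, where
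\[
\Delta_0=V-\E[V\mid\Fcal_{r_0}],\qquad\Delta_j=\E[V\mid\Fcal_{r_{j-1}}]-\E[V\mid\Fcal_{r_j}].
\]
Then $\Delta_j(x)$ is a function of the restrictions of $L_j,\dots,L_J$ to $B_\eps(x)$, and it is centred given $\Fcal_{r_j}$. Also $\|\Delta_j(x)\|_p\leq2v_{(j-1)\vee0}$.

Burkholder's inequality gives $\|\sum d_i\|_p^2\leq C_p\sum\|d_i\|_p^2$ for martingale differences $d_i$. Tile $\R^d$ by cubes $K$ of side $4r_j$, and split them into $2^d$ classes by parity. Within a class, the variables $\int_K\psi\Delta_j$ are independent and centred given $\Fcal_{r_j}$. Hence
\[
\|\ip{\Delta_j}{\psi}\|_p^2\leq C_pv_{(j-1)\vee0}^2\sum_K\Big(\int_K|\psi|\Big)^2\leq C_pv_{(j-1)\vee0}^2\,r_j^d\|\psi\|_{L^2}^2 .
\]
Apply Burkholder's inequality again to the sum over $j$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

From now on $\alpha\neq0$ and $\nu=\nu_{\gamma,S}$. We first state the result for the reference field and deduce Theorems \ref{thm:A} and \ref{thm:B} from it.

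\begin{proposition}\label{prop:star}
Let $0\neq\eta\in C_c(B)$. There is a constant $m_0(\eta)$ with the following properties. For a continuous non-vanishing function $w$ on $D$, put
\[
R^w_\eps(x)=\frac1\alpha\Big(\log|\nu(w\eta_{\eps,x})|-\Re\lambda\,\log\eps-\log|w(x)|-m_0(\eta)\Big).
\]
\begin{enumerate}
\item[(a)] $R^w_\eps\to S$ in all the senses stated in Theorem \ref{thm:A}. For the last of them we assume $w>0$.
\item[(b)] If $\eta$ is even and $w=1$, the conclusions of Theorem \ref{thm:B} hold for $\ip{R^1_\eps-S}{\psi}$, with $S$ in place of $G$. They hold under $Z\dd\P$ for every probability density $Z$ that is measurable with respect to $S$.
\end{enumerate}
\end{proposition}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B} assuming Proposition \ref{prop:star}}

Put $c_{\gamma,\eta}=(m_0(\eta)+\Re\kappa\,g_S(0))/\alpha$. On compact subsets of a good set and for small $\eps$, Corollary \ref{cor:transfer} identifies the joint law of $G,(R_\eps),(R^*_\eps)$ with that of $S,(R^{w_G}_\eps),(R^1_\eps)$ under $Z\dd\P$. Almost sure convergence and convergence in probability are preserved by this change of measure. A partition of unity now gives Theorem \ref{thm:A} and Theorem \ref{thm:B}(iii).

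We also obtain (i) and (ii) when $\psi$ is supported in a good set. For general $\psi$, take $\Sigma$ from Lemma \ref{lem:equiv} with $D'\supset\supp\psi$. Write $\psi=\psi_0+\sum_{z\in\Sigma}\psi_z$ with smooth terms, where $\psi_0$ vanishes near $\Sigma$, $|\psi_z|\leq|\psi|$ and $\supp\psi_z\subset B_\rho(z)$. For small $\rho$ each term is supported in a good set, so each normalized error has the stated Gaussian limit. As $\rho\to0$ we have $\|\psi_z\|_{L^2}\to0$ and $\|\psi_0\|_{L^2}\to\|\psi\|_{L^2}$. Letting first $\eps\to0$ and then $\rho\to0$ proves (i) and (ii). \qed

\subsection{Small values of the chaos}\label{sec:small}

By (P1), (P2) and a partition of unity, there is a real $\chi_0\in C_c^\infty(B)$ with $\P(\nu(\chi_0)\neq0)>0$. By (P1) again, there is $q\in(0,1)$ such that
\begin{equation}\label{eq:q}
\P(|\nu(\chi_0\varphi)|\geq q)\geq q\qquad\text{for all continuous $\varphi$ with $|\varphi-1|\leq q$ on $B$.}
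\end{equation}
For $b>0$, let $\Tcal_b$ be the set of $f\in C_c(B)$ such that $\|f\|_\infty\leq1/b$, and $|f/z-1|\leq q$ on some ball of radius $b$ for some $z\in\C$ with $|z|\geq b$. Every non-zero element of $C_c(B)$ has a neighbourhood in the uniform norm that is contained in some $\Tcal_b$.

\begin{proposition}\label{prop:small}
For every $b>0$ there are $c,C>0$ such that $\P(|\nu(f)|\leq\tau)\leq C\tau^c$ for all $f\in\Tcal_b$ and $\tau>0$.
\end{proposition}

The idea of differentiating in Cameron--Martin directions comes from \cite{AJJ22}, where Malliavin calculus gives a smooth density for imaginary chaos. Here we only have a moment of small order, and we use a counting argument instead.

\begin{proof}
We may assume that $\tau$ is small.

\emph{Step 1: a small value rarely comes with a large derivative.} Let $h=\chi_0((\cdot-x)/r)$ with $r\leq1$. By \eqref{eq:norm}, $\|h\|_\Hcal+\|h\|_\infty\leq C$. We claim that
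\begin{equation}\label{eq:step1}
\P\big(|\nu(f)|\leq\tau,\ |\gamma\nu(hf)|\geq\tau^{1/3}\big)\leq C\tau^{p_0/12}.
\end{equation}
For $t\in[0,1]$ put $X(t)=\nu(e^{\gamma th}f)$, $X'(t)=\gamma\nu(he^{\gamma th}f)$ and
\[
\Omega_t=\{|X(t)|\leq\tau,\ |X'(t)|\geq\tau^{1/3}\}.
\]
By (P3), $\P(\Omega_t)=\E[\mathbf 1_{\Omega_0}\Ecal(th)]\geq\P(\Omega_0)-Ct$.

Let $N=\lfloor\tau^{-p_0/12}\rfloor$, and consider the points $4j\tau^{2/3}$, $1\leq j\leq N$. They lie in $[0,4\tau^{1/2}]$. If $s\neq t$ are two of them, then on $\Omega_s\cap\Omega_t$,
\[
|X(t)-X(s)-(t-s)X'(s)|\geq|t-s|\tau^{1/3}-2\tau\geq\tfrac12|t-s|\tau^{1/3}.
\]
The left side equals $|\nu(\tilde f)|$ for a deterministic $\tilde f\in C_c(B)$ with $\|\tilde f\|_\infty\leq C|t-s|^2$. By (P1),
\[
\P(\Omega_s\cap\Omega_t)\leq C(|t-s|\tau^{-1/3})^{p_0}\leq C\tau^{p_0/6}.
\]
Bonferroni's inequality gives $1\geq N(\P(\Omega_0)-C\tau^{1/2})-CN^2\tau^{p_0/6}$, and \eqref{eq:step1} follows.

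\emph{Step 2: some derivative is large.} For small $r$, choose $n\asymp r^{-d}$ points $x_i$ at mutual distances at least $4r$, such that $|f/z-1|\leq q$ on every $B_r(x_i)$. Put $h_i=\chi_0((\cdot-x_i)/r)$, $\varphi_i=f(x_i+r\,\cdot)/z$ and $Y_i=Y_{r,r,x_i}$. By (P4),
\[
\nu(h_if)=z\,r^{\lambda+d}e^{\gamma S_r(x_i)}W_i,\qquad W_i=\nu^r\big((e^{\gamma Y_i}\chi_0\varphi_i)_{r,x_i}\big).
\]
Given $\Fcal_r$, the $W_i$ are independent. For any event $\Omega$, Cauchy--Schwarz gives $\P(\Omega)^2\leq\E[\mathbf 1_\Omega\Ecal(h)]\,e^{\|h\|_\Hcal^2}$. So (P3) and \eqref{eq:q} yield
\[
\P(|W_i|\geq q\mid\Fcal_r)\geq q^2e^{-\|Y_i\|_*^2}.
\]
Let $\bar Y=n^{-1}\sum_i\|Y_i\|_*^2$. By Jensen's inequality and Lemma \ref{lem:Y}, $\E e^{c\bar Y}\leq C$. On the event $\bar Y\leq\frac12\log n$, Jensen's inequality also gives $\sum_ie^{-\|Y_i\|_*^2}\geq\sqrt n$. Therefore
\[
\P(\max_i|W_i|<q)\leq Cn^{-c/2}+e^{-q^2\sqrt n}.
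\]
Since $\Var S_r(x_i)=\log(1/r)$, we also have $\P(\max_i|S_r(x_i)|>2\sqrt d\log(1/r))\leq Cr^d$. Hence there is $L>0$ such that, for small $r$,
\[
\P\big(\max_i|\gamma\nu(h_if)|<r^L\big)\leq Cr^c .
\]
Take $r=\tau^\delta$ with $\delta=\min(1/(3L),\,p_0/(24d))$, so that $r^L\geq\tau^{1/3}$. Summing \eqref{eq:step1} over the $h_i$ gives
\[
\P(|\nu(f)|\leq\tau)\leq Cr^c+Cr^{-d}\tau^{p_0/12}\leq C\tau^{c\delta}+C\tau^{p_0/24}.\qedhere
\]
\end{proof}

\subsection{Dependence on the coarse scales}\label{sec:coarse}

For $0\neq f\in C_c(B)$ and $0<\eps\leq r\leq1$, define
\[
A^r_{\eps,x}(f)=\log|\nu^r(f_{\eps,x})|-\alpha\ip{S^r}{\theta_{\eps,x}}-\Re\lambda\,\log(\eps/r),\qquad A_{\eps,x}(f)=A^1_{\eps,x}(f).
\]
Throughout this subsection $t=\eps/r$. By (P4), the process $(x,f)\mapsto A^r_{\eps,rx}(f)$ is independent of $\Fcal_r$ and has the law of $(x,f)\mapsto A_{t,x}(f)$. Moreover,
\begin{equation}\label{eq:fund}
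A_{\eps,x}(f)=A^r_{\eps,x}(fe^{\gamma Y})-\alpha\int Y\theta,\qquad Y=Y_{r,\eps,x}.
\end{equation}
This is a multiscale form of the representation used in \cite{Vi24}. Together with (P3) it gives:
\begin{equation}\label{eq:tilt}
\text{given $\Fcal_r$, the process $A_{\eps,x}(\cdot)$ has the law of $A_{t,0}(\cdot)$ under $\Ecal(Y(\cdot/t))\dd\P$, with $Y$ frozen.}
\end{equation}

\begin{lemma}\label{lem:unif}
Fix $b>0$. Uniformly in $\eps\in(0,1]$, $x\in\R^d$ and $f,f'\in\Tcal_b$,
\[
\E e^{c|A_{\eps,x}(f)|}\leq C,\qquad\text{and}\qquad\|A_{\eps,x}(f)-A_{\eps,x}(f')\|_2\to0\quad\text{as }\|f-f'\|_\infty\to0 .
\]
\end{lemma}

\begin{proof}
For $\eps=1$, Proposition \ref{prop:small} and (P1) give exponential tails. They also show that $\nu(f')/\nu(f)\to1$ in probability, uniformly, as $\|f-f'\|_\infty\to0$.

Let $\pi_\eps$ be the probability that $(A_{\eps,x}(f),A_{\eps,x}(f'))$ lies in a given Borel set. Use \eqref{eq:tilt} with $r=\eps$, Cauchy--Schwarz and Lemma \ref{lem:Y}. For small $c$ this gives
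\[
\pi_\eps\leq\E\min\big(1,\pi_1^{1/2}e^{\|Y\|_*^2/2}\big)\leq\pi_1^c\,\E e^{c\|Y\|_*^2}\leq C\pi_1^c .
\]
So the exponential tails and the convergence in probability hold uniformly in $\eps$. Together they imply convergence in $L^2$.
\end{proof}

Put $m_\eps(f)=\E A_{\eps,0}(f)$. Below, $O(t^n)$ denotes a random variable whose $L^p$ norm is at most $C_pt^n$ for every finite $p$, uniformly in $\eps$, $r$ and $x$.

\begin{lemma}\label{lem:exp}
Uniformly in $f\in\Tcal_b$,
\begin{equation}\label{eq:first}
\E[A_{\eps,x}(f)\mid\Fcal_r]=m_t(f)+O(t),
\end{equation}
and the limit $m_0(f)=\lim_{t\to0}m_t(f)$ exists. If $\eta\neq0$ is even, then
\begin{equation}\label{eq:second}
\E[A_{\eps,x}(\eta)\mid\Fcal_r]=m_t(\eta)+\eps^2\big(\tr(\Theta_t\nabla^2S_r(x))+\nabla S_r(x)\cdot Q_t\nabla S_r(x)\big)+O(t^3),
\end{equation}
where $\Theta_t,Q_t$ are bounded symmetric matrices with limits $\Theta_0,Q_0$ as $t\to0$. In addition, $t^{-2}(m_t(\eta)-m_0(\eta))$ converges. If also $\gamma$ is real and $\eta\geq0$, then $Q_0$ is positive definite.
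\end{lemma}

\begin{proof}
For a deterministic real $Y\in C_c^\infty(\R^d)$, let $h=Y(\cdot/t)$ and $A=A_{t,0}(f)$. Define
\[
\Psi_t(Y)=\E[A\,\Ecal(h)],\qquad\ell_t(Y)=\E[A\,I(h)],\qquad\mathfrak q_t(Y)=\tfrac12\E[A\,(I(h)^2-\|h\|_\Hcal^2)].
\]
By Lemma \ref{lem:unif} and \eqref{eq:norm}, the linear forms $\ell_t$ and the quadratic forms $\mathfrak q_t$ are uniformly bounded for $\|\cdot\|_*$. We claim that
\begin{equation}\label{eq:taylor}
|\Psi_t(Y)-m_t(f)-\ell_t(Y)-\mathfrak q_t(Y)|\leq C\|Y\|_*^3 .
\end{equation}
For $\|Y\|_*\leq1$ this follows from the Hermite expansion of $\Ecal(h)$ and Cauchy--Schwarz. For $\|Y\|_*>1$ it follows from the entropy inequality $c\,\E[|A|\Ecal(h)]\leq\log\E e^{c|A|}+\frac12\|h\|_\Hcal^2$.

By \eqref{eq:tilt}, \eqref{eq:taylor} and Lemma \ref{lem:Y},
\[
\E[A_{\eps,x}(f)\mid\Fcal_r]=\Psi_t(Y_{r,\eps,x})=m_t(f)+\ell_t(Y^{(1)})+\ell_t(Y^{(2)})+\mathfrak q_t(Y^{(1)})+O(t^3).
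\]
This gives \eqref{eq:first}. Taking expectations, $|m_\eps(f)-m_t(f)|\leq Ct$ for all $\eps\leq t\leq1$, so $m_0(f)$ exists.

Now let $f=\eta$ be even. By the reflection symmetry in (P2), $\ell_t$ vanishes on odd functions, and in particular on $Y^{(1)}$. The next two terms define $\Theta_t$ and $Q_t$, and we get \eqref{eq:second}. By (P3),
\begin{equation}\label{eq:Psi}
\Psi_t(sY)=m_t(\eta e^{s\gamma Y})-\alpha s\int Y\theta ,
\end{equation}
which converges as $t\to0$ for fixed $s\in\R$ and $Y$. By \eqref{eq:taylor},
\[
\limsup_{t,t'\to0}\big|s(\ell_t-\ell_{t'})(Y)+s^2(\mathfrak q_t-\mathfrak q_{t'})(Y)\big|\leq C|s|^3\|Y\|_*^3.
\]
Using this for $\pm s$ and letting $s\to0$, we see that $\ell_t(Y)$ and $\mathfrak q_t(Y)$ converge. Hence so do $\Theta_t$ and $Q_t$.

The covariance matrix of $\nabla S_r(x)$ is $c_k(r^{-2}-1)\mathrm{Id}$ for a constant $c_k$. Take expectations in \eqref{eq:second} and let $\eps\to0$ with $t$ fixed. We get $m_0(\eta)-m_t(\eta)=c_kt^2\tr Q_t+O(t^3)$, which gives the claim on the means.

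Finally let $\gamma$ be real and $\eta\geq0$. Then $\mu_t(\varphi)=\nu((\eta\varphi)_{t,0})/\nu(\eta_{t,0})$ is a random probability measure. Fix a unit vector $\omega$ and put $Y(u)=\chi(u)\,\omega\cdot u$. By \eqref{eq:Psi},
\[
\Psi_t(sY)+\Psi_t(-sY)-2m_t(\eta)=\E\log\iint\cosh\big(s\gamma\,\omega\cdot(u-u')\big)\,\mu_t(\mathrm du)\mu_t(\mathrm du').
\]
Choose non-zero continuous $0\leq\varphi_1,\varphi_2\leq1$, supported in $\{\eta>0\}$, with $\omega\cdot(u-u')\geq c$ on $\supp\varphi_1\times\supp\varphi_2$. By Lemma \ref{lem:unif}, uniformly in $t$, both $\mu_t(\varphi_i)$ exceed a positive constant with probability at least $1/2$. The double integral is always at least $1$, so the right side is at least $cs^2$ for $|s|\leq1$. The left side is at most $2s^2\,\omega\cdot Q_t\omega+C|s|^3$. Letting $s\to0$ and then $t\to0$ gives $\omega\cdot Q_0\omega>0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:star}(a)}

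Fix $\zeta\in C_c^\infty(D)$. We may assume $s<1$. For $x\in\supp\zeta$, put $f^{\eps,x}=\eta\,w(x+\eps\,\cdot)/w(x)$ and $V_\eps(x)=A_{\eps,x}(f^{\eps,x})$. Then
\begin{equation}\label{eq:split}
R^w_\eps=S_{(\eps)}+\alpha^{-1}(V_\eps-\E V_\eps)+\alpha^{-1}(\E V_\eps-m_0(\eta)).
\end{equation}
Almost surely $S\in\Ccal^{-s/2}_{loc}$, so $S_{(\eps)}\to S$ in $\Ccal^{-s}_{loc}$. The functions $f^{\eps,x}$ converge to $\eta$ uniformly, also in $x$, and for small $\eps$ they lie in a fixed $\Tcal_b$. By Lemmas \ref{lem:unif} and \ref{lem:exp}, the last term in \eqref{eq:split} tends to zero uniformly.

For the middle term, Lemma \ref{lem:unif} and \eqref{eq:first} allow us to take $v_j=C_pe^{-j}$ in Lemma \ref{lem:dec}. Since $r_j^d\leq e^j\eps$, we obtain
\[
\|\ip{V_\eps-\E V_\eps}{\zeta\phi}\|_p\leq C_p\min\big(\|\phi\|_{L^1},\,\eps^{1/2}\|\phi\|_{L^2}\big).
\]
The norm of $\Ccal^{-s}$ is equivalent to $\sup_{j\geq0}\sup_\phi2^{-js}|\ip{\cdot}{\phi}|$, where $\phi$ runs over the $L^1$-normalized functions of level $j$ in a sufficiently regular, compactly supported wavelet basis. At most $C2^{jd}$ of these meet $\supp\zeta$. For each of them the bound above is at most $C_p(\eps^{1/2}2^{jd/2})^{s/d}$. Thus, for $p>2d/s$,
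\[
\E\|\zeta(V_\eps-\E V_\eps)\|_{\Ccal^{-s}}^p\leq C_p\,\eps^{ps/(2d)}\sum_{j\geq0}2^{jd-jps/2}\leq C_p\,\eps^{ps/(2d)} .
\]
This gives convergence in probability. As $p$ is arbitrary, the Borel--Cantelli lemma gives almost sure convergence along the stated sequences.

Now let $\gamma$ be real, $w>0$, and $\eta\geq0$ H\"older continuous. We have almost sure convergence along the sequence formed by $2^n$ equally spaced points in each interval $[2^{-n-1},2^{-n}]$. For $\eps$ in this interval, let $\eps'$ be the nearest of these points, and put $\rho=2^{1-n}$. By H\"older continuity and compactness, there are finitely many fixed non-zero functions $0\leq f^0,\dots,f^N\in C_c(B)$ such that, for large $n$,
\[
|\eta_{\eps,x}-\eta_{\eps',x}|\leq2^{-cn}f^0_{\rho,x},\qquad\min(\eta_{\eps,x},\eta_{\eps',x})\geq f^i_{\rho,x}\quad\text{for some }i\geq1 .
\]
Since $\nu$ is a positive measure, for $x\in\supp\zeta$ we get
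\[
|R^w_\eps(x)-R^w_{\eps'}(x)|\leq C2^{-n}+C\sum_{i=1}^N\log\Big(1+C2^{-cn}e^{A_{\rho,x}(f^0)-A_{\rho,x}(f^i)}\Big).
\]
The right side depends on $\eps$ only through $n$. By Lemma \ref{lem:unif} and the bound $\log(1+y)\leq y^\delta/\delta$ for $0<\delta\leq1$, each of its moments decays exponentially in $n$. So it tends to zero almost surely in $L^p(\supp\zeta)$ for every $p$. This suffices, because $L^p$ embeds in $\Ccal^{-s}$ for $p>d/s$. \qed

\subsection{Proof of Proposition \ref{prop:star}(b)}

Put $X_\eps=\int\psi(x)(A_{\eps,x}(\eta)-m_\eps(\eta))\dd x$. By \eqref{eq:split}, Lemma \ref{lem:exp} and a Taylor expansion of $\theta_{\eps,0}*\psi$,
\begin{equation}\label{eq:error}
\ip{R^1_\eps-S}{\psi}=\alpha^{-1}X_\eps+\eps^2\ip{\tr(\Theta'\nabla^2S)+c'}{\psi}+o(\eps^2)\qquad\text{in }L^2(\P),
\end{equation}
where $\Theta'=\frac12\int uu^{T}\theta(u)\dd u$ and $c'$ is a constant. It remains to study $X_\eps$.

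\medskip\noindent\emph{Step 1: the Gaussian limit for $d\leq3$.} Fix $L>1$ and let $r=L\eps\leq1$. Define $X^L_\eps$ like $X_\eps$, using the centred version of $A^r_{\eps,x}(\eta)$. By scaling, $\eps^{-d/2}X^L_\eps$ has the law of
\[
L^{d/2}r^{d/2}\int\psi(ry)\big(A_{1/L,y}(\eta)-m_{1/L}(\eta)\big)\dd y .
\]
The field $y\mapsto A_{1/L,y}(\eta)$ is stationary, has finite range of dependence and has all moments. By the central limit theorem for such fields, $\eps^{-d/2}X^L_\eps\to\mathcal N(0,\sigma_L^2\|\psi\|_{L^2}^2)$ for a constant $\sigma_L\geq0$, with convergence of the variances.

Let $V(x)=A_{\eps,x}(\eta)-A^r_{\eps,x}(\eta)$. By \eqref{eq:fund} and Lemmas \ref{lem:Y} and \ref{lem:unif}, $V(x)\to0$ in probability as $L\to\infty$, uniformly in $\eps\leq1/L$. Its moments are uniformly bounded, so $\omega_L:=\sup_\eps\|V(x)\|_2\to0$.

By \eqref{eq:second}, the centred conditional expectation of $A_{\eps,x}(\eta)$ given $\Fcal_{r_j}$ is $O(e^{-2j})$. The same holds for $A^r_{\eps,x}(\eta)$. Indeed, for $r_j\geq r$ it vanishes, and for $r_j<r$ the proof of \eqref{eq:second} applies with $S_{r_j}-S_r$ in place of $S_{r_j}$. Lemma \ref{lem:dec} gives
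\[
\eps^{-d}\|X_\eps-X^L_\eps\|_2^2\leq C\sum_{j\geq0}e^{jd}\min(\omega_L,e^{-2j})^2 .
\]
Since $d<4$, the right side tends to zero as $L\to\infty$. Hence $\sigma_L$ has a limit $\sigma_\infty$, and $\eps^{-d/2}X_\eps\to\mathcal N(0,\sigma_\infty^2\|\psi\|_{L^2}^2)$, with convergence of the variances.

The limit law is the same under $Z\dd\P$. To see this, approximate $Z$ in $L^1$ by $\E[Z\mid\Fcal_\rho]$, which is independent of $X^L_\eps$ once $L\eps\leq\rho$. By \eqref{eq:error}, the convergence in (i) holds with $\sigma=\sigma_\infty/|\alpha|$.

\medskip\noindent\emph{Step 2: positivity of $\sigma$.} It is enough to show $\Var X_\eps\geq c\eps^d$ for one $\psi$, and we take $\psi=1$ on $B_3(0)$. The point is that a deep, narrow well in $\alpha S$ changes the average of the field a lot, but changes the logarithm of the chaos by a bounded amount.

Fix $b<1/4$ with $\eta\in\Tcal_{4b}$, and put $r=b\eps$. The variables
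\[
\xi_y=S_{r/e}(y)-S_r(y),\qquad y\in B\cap r\Z^d,
\]
are independent standard Gaussians. Let $T\in\R$ with $\alpha T>0$, and put $N_y=e^{-T\xi_y-T^2/2}$. Weighting by $N_y$ shifts $S_{r/e}$ by
\[
h=-Tk_0((\cdot-y)/r),\qquad k_0(u)=\int_1^ek(su)\frac{\dd s}s\geq0,
\]
and does not affect $(S^{r/e},\nu^{r/e})$. By (P4) it turns $(S,\nu)$ into $(S+h,e^{\gamma h}\nu)$. Therefore
\[
\Cov(X_\eps,N_y)=\int_{B_{2\eps}(y)}\big(m_\eps(\eta e^{\gamma h(x+\eps\,\cdot)})-m_\eps(\eta)\big)\dd x+\alpha T\,b^d\eps^d\int k_0 .
\]
We have $|e^{\gamma h}|\leq1$, and $\eta e^{\gamma h(x+\eps\,\cdot)}$ equals $\eta$ outside a ball of radius $b$. A ball of radius $4b$ with a ball of radius $b$ removed still contains a ball of radius $b$. So this function lies in $\Tcal_b$, whatever the size of $T$.

By Lemma \ref{lem:unif}, the first term is thus at least $-C\eps^d$ with $C$ independent of $T$. Fix $|T|$ so large that $\Cov(X_\eps,N_y)\geq\eps^d$. The $N_y$ are independent, so Bessel's inequality gives
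\[
\Var X_\eps\geq\sum_y\frac{\Cov(X_\eps,N_y)^2}{e^{T^2}-1}\geq c\eps^d .
\]

\medskip\noindent\emph{Step 3: reduction to a quadratic functional for $d\geq4$.} Consider the $\eps$-local process
\[
V(x)=A_{\eps,x}(\eta)-\eps^2\big(\tr(\Theta_0\nabla^2S_{(\eps)}(x))+\nabla S_{(\eps)}(x)\cdot Q_0\nabla S_{(\eps)}(x)\big).
\]
It is bounded in $L^2(\P)$. Conditioning the subtracted term on $\Fcal_r$ replaces $S_{(\eps)}$ by $S_r*\theta_{\eps,0}$ and adds a constant. Replacing $S_r*\theta_{\eps,0}$ by $S_r$ then costs $O((\eps/r)^3)$, by the derivative bounds in the proof of Lemma \ref{lem:Y}.

Compare this with \eqref{eq:second}. Since $\Theta_t\to\Theta_0$ and $Q_t\to Q_0$, Lemma \ref{lem:dec} applies with $v_j=\delta_je^{-2j}$, where $\delta_j\to0$ does not depend on $\eps$. Hence
\[
\|\ip{V-\E V}{\psi}\|_2^2\leq C\eps^d\sum_{j<J}e^{j(d-4)}\delta_j^2=
\begin{cases}o(\eps^4\log(1/\eps)),&d=4,\\ o(\eps^4),&d\geq5.\end{cases}
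\]
Put $Q=Q_0/\alpha$ and $\Theta=\Theta_0/\alpha+\Theta'$. By \eqref{eq:error}, up to an error that is negligible in (ii) and (iii), $\eps^{-2}\ip{R^1_\eps-S}{\psi}$ equals $\ip{\tr(\Theta\nabla^2S)+c'}{\psi}+W_\eps$, where
\[
W_\eps=\int\psi\,\big(\nabla S_{(\eps)}\cdot Q\nabla S_{(\eps)}-\E[\nabla S_{(\eps)}\cdot Q\nabla S_{(\eps)}]\big)\dd x .
\]

\medskip\noindent\emph{Step 4: the limit of $W_\eps$.} Let $\Gamma_{\eps,\delta}=\nabla^2C_S*\theta_{\eps,0}*\theta_{\delta,0}$. Wick's formula gives
\[
\E[W_\eps W_\delta]=2\iint\psi(x)\psi(y)\tr\big[(Q\Gamma_{\eps,\delta}(x-y))^2\big]\dd x\dd y .
\]
With $\omega=z/|z|$, we have $\nabla^2C_S(z)=|z|^{-2}(2\omega\omega^T-\mathrm{Id})+O(1)$, and this kernel has compact support. For $d\geq5$ it is square integrable, so $W_\eps$ converges in $L^2(\P)$. This proves (iii).

Let $d=4$. Then $\Gamma_{\eps,\eps}(z)$ is $O(\eps^{-2})$ for $|z|\leq4\eps$, and equals $|z|^{-2}(2\omega\omega^T-\mathrm{Id})+O(1+\eps|z|^{-3})$ otherwise. Hence
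\[
\frac{\Var W_\eps}{\log(1/\eps)}\to2\|\psi\|_{L^2}^2\int_{\mathbb S^3}\big(4(\omega\cdot Q\omega)^2-4|Q\omega|^2+\tr Q^2\big)\dd\omega=8\|\psi\|_{L^2}^2\int_{\mathbb S^3}(\omega\cdot Q\omega)^2\dd\omega .
\]
Diagonalizing, $W_\eps=\sum_n\mu_n(\xi_n^2-1)$ with independent standard Gaussians $\xi_n$. The $\mu_n$ are the eigenvalues of the form $h\mapsto\int\psi\,\nabla h_{(\eps)}\cdot Q\nabla h_{(\eps)}$ on $\Hcal=H^2(\R^4)$, so they are bounded uniformly in $\eps$. Lindeberg's theorem gives (ii) under $\P$.

Compressing the form to the orthogonal complement of a fixed finite dimensional subspace of $\Hcal$ changes $W_\eps$ by $O(1)$ in $L^2$. It also makes $W_\eps$ independent of the corresponding coordinates of $S$. Since $Z$ is an $L^1$ limit of functions of finitely many coordinates, (ii) holds under $Z\dd\P$ as well.

The definiteness of $\gamma Q=Q_0$ for real $\gamma$ and $\eta\geq0$ was proved in Lemma \ref{lem:exp}. \qed

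\subsection{Proof of Theorem \ref{thm:C}}

First let $\gamma$ be real with $0<|\gamma|\leq\gamma_c$. Put $M=\nu_{\gamma,G}$, which exists by \cite{Be17} or by assumption. For $x\in\supp\psi$ let $U_x=\log M(\eta_{\eps,x})$ and $V_x=U_x-\gamma G_{(\eps)}(x)$. It suffices to show that $\Var\int\psi(x)V_x\dd x\to0$.

Near $\supp\psi$, the kernel $C_G-C_S$ is bounded. Apply Kahane's convexity inequality \cite{Ka85} to the approximations, with the function $y\mapsto e^{-sy}$, and pass to the limit. For an independent lognormal variable $N$ and all $s>0$, this gives
\[
\E e^{-sM(\eta_{\eps,x})}\leq\E e^{-sN\nu(\eta_{\eps,x})},\qquad\E e^{-s\nu(\eta_{\eps,x})}\leq\E e^{-sNM(\eta_{\eps,x})}.
\]
Integrating in $s$ and using Lemma \ref{lem:unif}, we get $\E M(\eta_{\eps,x})^{\pm c}\leq C\,\E\nu(\eta_{\eps,x})^{\pm c}\leq C\eps^{-C}$ for small $c$. Thus $\|V_x\|_2\leq C\log(1/\eps)$. The pairs with $|x-y|\leq3\eps$ therefore contribute $O(\eps^d\log^2(1/\eps))$ to the variance.

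For the other pairs we use the Gaussian covariance identity \cite[Section 2.1]{AT07}. For smooth functionals $\Phi_1,\Phi_2$ of the field, it reads
\[
\Cov(\Phi_1(G),\Phi_2(G))=\int_0^1\E\iint C_G(z,z')\,\Phi_1'(G)(\mathrm dz)\,\Phi_2'(G^s)(\mathrm dz')\dd s,
\]
where $G^s$ is a copy of $G$ having correlation $s$ with it. Let $U^\delta_x$ be the approximation of $U_x$ coming from \eqref{eq:chaos}. The derivatives of $U^\delta_x$ and of $\gamma G_{(\eps)}(x)$ are both $\gamma$ times a probability measure on $B_{\eps+\delta}(x)$.

Apply the identity after composing these variables with $u\mapsto L\tanh(u/L)$. Let $\delta\to0$ and then $L\to\infty$. The derivatives of the truncation lie in $[0,1]$ and tend to $1$ in probability. It follows that each of the four terms of $\Cov(V_x,V_y)$ equals $\pm\gamma^2C_G(x,y)$ up to $\gamma^2$ times the supremum below. The main terms cancel, and
\[
|\Cov(V_x,V_y)|\leq4\gamma^2\sup_{z\in B_\eps(x),\,z'\in B_\eps(y)}|C_G(z,z')-C_G(x,y)|,\qquad|x-y|>3\eps .
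\]
The right side is uniformly bounded and tends to zero for fixed $x\neq y$. Dominated convergence finishes this case.

If $\gamma\notin\Pcal$, write
\[
\log|\nu_{\gamma,G}(\eta_{\eps,x})|=a^{-1}\log\nu_{a\alpha,G}((\eta_{\eps,x})^a)+\log|\xi_x| .
\]
Given $G$, the variables $\xi_x$ have a fixed stable law, and they are independent at distances greater than $2\eps$. As $\log|\xi_x|\in L^2(\P)$, the variance of $\int\psi(x)\log|\xi_x|\dd x$ is $O(\eps^d)$. The first term is covered by the previous case, with parameter $a\alpha$ and kernel $\eta^a$. \qed

\section{Applications}\label{sec:appl}

In this section $g_G\in C\cap H^d_{loc}$.

\subsection{Non-Gaussian perturbations}

The following corollary extends \cite[Theorem B]{Vi24} from subcritical to all non-zero real parameters, and from H\"older to continuous perturbations. The reduction is the one used in \cite{BSS,Vi24}.

\begin{corollary}
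Let $\gamma\in\R\setminus\{0\}$ and $\eta\geq0$. Let $X=G+H$, where $H$ is a random continuous function that may depend on $G$ and on its chaos. Then Theorem \ref{thm:A} holds for $X$ and $\nu_{\gamma,X}:=e^{\gamma H}\nu_{\gamma,G}$, with the same counter term.
\end{corollary}

\begin{proof}
By positivity, $\gamma^{-1}\log\big(\nu_{\gamma,X}(\eta_{\eps,x})/\nu_{\gamma,G}(\eta_{\eps,x})\big)$ lies between the infimum and the supremum of $H$ on $B_\eps(x)$. It therefore converges to $H$ locally uniformly.
\end{proof}

\subsection{Which parameters determine the field locally}

\begin{proposition}\label{prop:imag}
Let $\gamma\in\C$. The restriction $G|_U$ is measurable with respect to $\nu_{\gamma,G}|_U$ for every open $U\subset D$ if and only if $\Re\gamma\neq0$. In that case $\nu_{\gamma,G}|_U$ also determines $\nu_{\gamma',G}|_U$ for every $\gamma'\in\Pcal$.
\end{proposition}

\begin{proof}
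The positive statements follow from Theorem \ref{thm:A} and \eqref{eq:chaos}. For $\gamma=0$ the chaos is deterministic. For $\gamma=i\beta\neq0$ we use the observation of \cite{AJ21}. Let $U$ be good, and let $\phi\in C_c^\infty(U)$ have integral $1$. If $G|_U$ were measurable, Corollary \ref{cor:transfer} would give $\ip{S}{\phi}=\Phi(\nu_{\gamma,S}|_U)$ almost surely, for some measurable $\Phi$. Take $h\in C_c^\infty(\R^d)$ equal to $2\pi/\beta$ on $U$. Then (P3) gives $\ip{S}{\phi}+2\pi/\beta=\Phi(\nu_{\gamma,S}|_U)$ almost surely, a contradiction.
\end{proof}

\end{document}
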